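\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\clos}{\operatorname{clos}}
\newcommand{\lk}{\operatorname{Lk}^\infty}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\gm}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Lbd}{\Lambda}
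\numberwithin{equation}{section}

\begin{document}
\title[Total polar curvature and equi-singularity]{Total polar curvature, equi-singularity of real families and curvature densities at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(W_y)_y$ be a definable $C^2$ family of closed sub-manifolds of $\R^n$. Dutertre and Grandjean proved that the Lipschitz-Killing curvature densities at infinity of $W_y$ are continuous at the Malgrange-Rabier regular values. We show, with no hypothesis at infinity, that the jump of these densities is at most the jump of a single curvature integral $\cP(W_y)$, and that the family is locally trivial wherever the latter jump is less than $1$. Both bounds are optimal.

We then obtain a real version of Tib\u{a}r's numerical criterion of equi-singularity. The function $\cP(W_y)$ is continuous at a value exactly when the conormal limits at infinity along every arc have dimension at most $n-2$. In a polynomially bounded structure this is equivalent to $\rho$-regularity along arcs for a dense set of Euclidean norms. The condition is strictly weaker than that of Malgrange-Rabier, already for polynomial functions.
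\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a family $(W_y)_{y\in U}$ of closed $d$-dimensional sub-manifolds of $\R^n$, definable in an o-minimal structure over the real field, with $U$ open in $\R^s$. Suppose that its total space $W$ is a closed $C^2$ sub-manifold of $\R^n\times U$ and that the projection
$$
\vp:W\to U
$$
is a submersion. As $\vp$ need not be proper, it may have \emph{bifurcation values}, near which it is not a trivial $C^1$ bundle. The other values are called \emph{typical}. The usual sufficient conditions for a value to be typical are, from the strongest to the weakest, the Malgrange-Rabier condition (MR), sphericalness at infinity and $\rho$-regularity (see \cite{DRT,DG1,DG2}).

For families of complex affine hypersurfaces, Tib\u{a}r \cite{Tib} characterized regularity at infinity by the constancy of polar numbers. Dutertre and Grandjean \cite{DG1,DG2} raised the problem of finding real numerical criteria of this kind, with continuity of curvature integrals in place of constancy. Their main result \cite[Theorem II]{DG2} concerns the densities
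$$
\Lbd_k^\infty(Z):=\lim_{R\to+\infty}\frac{\Lbd_k(Z,Z\cap \bB_R)}{b_kR^k},\qquad k=0,\ldots,n,
$$
of the Lipschitz-Killing measures of a closed definable set $Z$, where $b_k$ is the volume of the unit $k$-ball. It says that $y\mapsto\Lbd_k^\infty(W_y)$ is continuous outside the set $K_\infty(\vp)$ of values where (MR) fails. The same holds for $\Lbd_k^\infty(\cW_y)$ when $W$ is a hypersurface bounding a domain $\cW$. Up to constant factors, these are the densities $\kappa_i^\infty(W_y)$ and $\sigma_i^\infty(W_y)$ of \cite{DG2}.

We replace this theorem by a sharp inequality valid at every value, and we give a numerical criterion with both implications. Let $|K|(X)$ be the total absolute curvature of a sub-manifold $X$, normalized as the mean number of critical points of a linear form \cite{CL}. The \emph{total polar curvature} of $X$, of dimension $d$, is
$$
\cP(X):=\sum_{k=0}^{d}\int_{\bG(n-k,n)}|K|(X\cap P)\rd P,
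$$
the Grassmann manifolds having mass $1$. Its \emph{jump} at $c\in U$ is
$$
\delta(c):=\limsup_{y\to c}\cP(W_y)-\cP(W_c).
$$

\medskip\noindent
{\bf Theorem I} (Theorems \ref{thm:gap} and \ref{thm:main}). {\em Let $c$ be any value of $U$.

1) We have
$$
\limsup_{y\to c}\ \sum_{k=0}^n\big|\Lbd_k^\infty(W_y)-\Lbd_k^\infty(W_c)\big|\ \le\ \delta(c),
$$
and likewise for the domains $\cW_y$ in the hypersurface case.

2) If $\delta(c)<1$, then $c$ is a typical value.}

\medskip
Both statements are optimal for all $d<n$ (Example \ref{ex:sharp}).

The next result identifies the values where $\delta$ vanishes. For a definable arc $\gm$ tending to $c$, let $\cC_\gm\subset\bS^{n-1}\times\bS^{n-1}$ be the set of limits of pairs $(x/|x|,\xi)$, where $x\in W_y$ goes to infinity, $y$ goes to $c$ along $\gm$, and $\xi$ is a unit normal to $W_y$ at $x$. Given a positive definite quadratic form $\rho$, the family is \emph{$\rho$-regular along $\gm$} if no critical point of $\rho|_{W_y}$ goes to infinity as $y$ goes to $c$ along $\gm$.

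\medskip\noindent
{\bf Theorem II} (Theorems \ref{thm:criterion} and \ref{thm:rho}, Proposition \ref{prop:MR}). {\em The following are equivalent:

(a) $y\mapsto\cP(W_y)$ is continuous at $c$, that is $\delta(c)=0$;

(b) $\dim\cC_\gm\le n-2$ for every arc $\gm$ tending to $c$.

\noindent
In a polynomially bounded structure they are also equivalent to:

(c) along every such arc, the family is $\rho$-regular for a dense set of forms $\rho$.

\noindent
In any structure, the set $D(\vp)$ of values where (a) fails is definable and contained in $K_\infty(\vp)$.}

\medskip
Thus all the densities are continuous at each value outside $D(\vp)$, and
$$
Bif(\vp)\ \subset\ \{\delta\ge1\}\ \subset\ D(\vp)\ \subset\ K_\infty(\vp).
$$
When $s=1$, condition (c) is the classical $\rho$-regularity at $c$, required for a generic Euclidean norm. It follows from sphericalness. Example \ref{ex:poly} is a polynomial function on $\R^3$ which satisfies it without being spherical or (MR)-regular. In (c) an open set of forms would not do, and polynomial boundedness is necessary (Examples \ref{ex:parab} and \ref{ex:exp}). Moreover (MR) itself cannot be characterized by the continuity of any function of the fibres (Example \ref{ex:MR}), so a real criterion has to concern a different condition.

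Under (MR) the optimal conclusion is Lipschitz continuity (Example \ref{ex:lip}). Let $m(c)$ be the lower limit of $|x|\cdot\nu(D_{(x,y)}\vp)$ as $x\to\infty$ and $y\to c$, where $\nu$ is the Rabier number. Condition (MR) at $c$ means $m(c)>0$.

\medskip\noindent
{\bf Theorem III} (Theorem \ref{thm:lip}). {\em There is a constant $C$, depending only on the family, such that the densities are $(C/L)$-Lipschitz near $c$ whenever $0<L<m(c)$.}

\medskip
The closest earlier results are the following. Grandjean \cite{Gr} proved that continuity of $|K|$ implies triviality for a definable function with strongly isolated singularities at infinity. The idea of adapting the ellipsoids to the family is taken from that paper. Continuity of $|K|$ under sphericalness was proved in \cite{DG1}, for one-parameter families of hypersurfaces in polynomially bounded structures. Condition (b) is modelled on the dimension criteria for Whitney regularity in complex geometry \cite{LT}.

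In the local setting, Nguyen and Valette \cite{NV}, extending Comte and Merle \cite{CM}, showed that the Lipschitz-Killing invariants are locally Lipschitz along Verdier strata, and continuous along Whitney strata in polynomially bounded structures. After the inversion $x\mapsto x/|x|^2$, Verdier's condition along $0\times U$ corresponds to (MR), and Whitney's condition implies sphericalness. Theorem III is therefore a quantitative counterpart of a result of \cite{NV} (see also \cite{DP}), whereas Theorems I and II reach beyond both conditions.

\medskip
Sections \ref{s:omin} and \ref{s:lin} contain the o-minimal and linear tools. Section \ref{s:polar} expresses $\delta$ as a mean number of critical points escaping to infinity. Theorem II is proved in Sections \ref{s:conormal} and \ref{s:reg}, Theorem I in Sections \ref{s:bif} and \ref{s:LK}, and Theorem III in Section \ref{s:lip}. The examples are in Section \ref{s:ex}.

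\section{Notations and reminders on definability}\label{s:omin}

We write $\bB_R$ and $\bS_R$ for the closed ball and the sphere of radius $R$ about the origin of $\R^n$, and $\bS(E)$ for the unit sphere of a subspace $E$. The normal space of a sub-manifold $X$ at $x$ is $N_xX$. The link at infinity $\lk(Z)$ of a closed definable set is $Z\cap\bS_R$ for large $R$, and $\chi$ is the usual Euler characteristic. \emph{Generic} means outside a nowhere dense definable set.

Let $\bF$ be the manifold of complete flags $F=(F_0\subset\cdots\subset F_n)$ of $\R^n$, with its invariant probability measure $\mathrm{d}F$. When a flag is given, $e_1,\ldots,e_n$ is an orthonormal basis such that $e_1,\ldots,e_k$ span $F_k$, and $x_1,\ldots,x_n$ are the corresponding coordinates. For $Z\subset\R^n$ we put
$$
Z^k:=Z\cap F_k^\perp=Z\cap\{x_1=\cdots=x_k=0\}.
$$

\noindent
{\bf Setting.} Let $n\ge2$ and $0\le d<n$, and let $U\subset\R^s$ be open and definable. Let $W$ be a definable $C^2$ sub-manifold of pure dimension $d+s$, closed in $\R^n\times U$, whose projection $\vp:W\to U$ is a submersion. The fibres may be empty or disconnected. In the \emph{hypersurface case}, $d=n-1$ and $W$ is the boundary of a closed definable $C^2$ domain $\cW\subset\R^n\times U$.

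The families of \cite{DG2} are of this form once the closure of the critical values, which consists of generalized critical values, is removed from the base. Mappings are treated through their graphs. An \emph{arc at $c$} is a continuous definable map $\gm:]0,1[\to U$, possibly constant, with limit $c$ at $0$.

\medskip
We use the basic theory of \cite{vdD} freely, together with the following facts.

\smallskip\noindent
(O1) In a definable family, the Euler characteristics of the members and of their links at infinity, and the cardinalities of the finite members, are definable functions of the parameter taking finitely many values.

\smallskip\noindent
(O2) If $\Omega$ is a definable manifold and $Z\subset\Omega\times\R^m$ is definable, then $\clos(Z)_\omega=\clos(Z_\omega)$ for generic $\omega$. Like (O1), this follows from Hardt's triviality theorem.

\smallskip\noindent
(O3) If a definable function $h(t,\tau)$ has a finite limit $h_0(t)$ as $\tau\to0^+$, for each $t$ in an interval, then $\partial_th(t,\tau)\to h_0'(t)$ for generic $t$. Otherwise cell decomposition would give a rectangle $J\times]0,\tau_0[$ on which $|\partial_t(h-h_0)|$ has a positive lower bound, contradicting the mean value theorem.

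\smallskip\noindent
(O4) In a polynomially bounded structure, if $h(t,\tau)$ is positive and definable, there are a sub-interval $J$ and $t_0\in J$ such that $h(t,\tau)/h(t_0,\tau)$ has a limit in $]0,+\infty[$ as $\tau\to0^+$, for each $t\in J$. This is Miller's piecewise uniform asymptotics \cite{Mi1}.

\smallskip\noindent
(O5) A bounded definable function satisfies $rh'(r)\to0$ as $r\to+\infty$. Hence a definable path with $|x(r)|=r$ satisfies $x'(r)-x(r)/r\to0$. By curve selection, the normal component of $x/|x|$ tends to $0$ at infinity on any definable sub-manifold.

\smallskip
Integrals of definable functions need not be definable, but they still obey curve selection. Call a function on $U$ \emph{approximable} if it is a uniform limit of bounded definable functions. The sampling argument below is that of \cite{KM}.

\begin{lemma}\label{lem:arcs}
1) If $H:U\times\bF\to\R$ is definable and takes finitely many values, then $y\mapsto\int H(y,F)\rd F$ is approximable.

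2) An approximable function has a limit along each arc at $c$. Its upper and lower limits at $c$ are the supremum and the infimum of these limits.
\end{lemma}
\begin{proof}
The sets $\{F:H(y,F)=a\}$ form a definable family, hence a Vapnik-Chervonenkis class \cite[Chapter 5]{vdD}. By the uniform law of large numbers \cite{VC}, for each $\ve>0$ there are flags $F^{(1)},\ldots,F^{(N)}$ such that $\frac1N\sum_iH(y,F^{(i)})$ is within $\ve$ of the integral for every $y$. This proves 1). Point 2) holds for bounded definable functions by monotonicity and curve selection, and it passes to uniform limits.
\end{proof}

\section{Some linear algebra of flags and ellipsoids}\label{s:lin}

Let $Q:=\bS^{n-1}\times\bS^{n-1}$ and $I:=\{(u,\xi)\in Q:\la u,\xi\ra=0\}$. The form $\alpha:=\la\xi,\mathrm{d}u\ra$ is a contact form on $I$, which has dimension $2n-3$. So $\alpha$ does not vanish identically on any $C^2$ sub-manifold of $I$ of dimension $n-1$.

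Let $\bA$ be the set of positive definite symmetric matrices, and put $\rho_A(x):=\la Ax,x\ra$. For $F\in\bF$, $0\le k\le n-1$ and $A\in\bA$, we define the following $(n-1)$-dimensional sub-manifolds of $Q$:
$$
\Sigma_k(F):=\bS(F_k^\perp)\times\bS(F_{k+1}),\qquad
\Gamma_A:=\{(u,Au/|Au|):u\in\bS^{n-1}\}.
$$
We also put $\Sigma(F):=\bigcup_k\Sigma_k(F)$.

The group $GL_n(\R)$ acts on $Q$, by $g$ on the first direction and by $\check g:={}^tg^{-1}$ on the second. Its orbits are $I$ and the two open sets $Q^\pm:=\{\pm\la u,\xi\ra>0\}$. We have
$$
g\Sigma_k(F)=\Sigma_k(\check gF),\qquad g\Gamma_A=\Gamma_{\check gAg^{-1}},\qquad \Gamma_A\subset Q^+.
$$

\begin{lemma}\label{lem:incidence}
Let $Z\subset\Omega\times Q$ be either $\{(F,z):z\in\Sigma_k(F)\}$ with $\Omega=\bF$, or $\{(A,z):z\in\Gamma_A\}$ with $\Omega=\bA$. The projection $Z\to Q$ is an open map, and its fibres have codimension at least $n-1$ in $\Omega$.
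\end{lemma}
\begin{proof}
On $\Sigma_k(F)$ we have $\la u,\xi\ra=u_{k+1}\xi_{k+1}$. So each $Z_\omega$ meets each orbit, including $I$, in codimension at least $n-1$. The fibres over one orbit are translates of each other, which gives the bound.

Let $(\omega,z)\in Z$ and $z_j\to z$. For openness it suffices to write $z_j=g_jz_j'$ with $z_j'\in Z_\omega$ and $g_j\to\mathrm{Id}$. If $z\notin I$, its orbit is open and we take $z_j'=z$. If $z\in I$, the function $u_{k+1}\xi_{k+1}$ takes both signs in every neighbourhood of $z$ in $\Sigma_k(F)$. We can then choose $z_j'\to z$ in $\Sigma_k(F)$ with the same scalar product as $z_j$, and take $g_j$ orthogonal.
\end{proof}

\begin{lemma}\label{lem:lin}
Let $C\subset Q$ be definable and invariant under $(u,\xi)\mapsto(u,-\xi)$.

1) If $\dim C\le n-2$, then $C$ misses $\Sigma(F)$ and $\Gamma_A$ for generic $F$ and $A$.

2) If $\dim C\ge n-1$, then $C$ meets $\Sigma(F)$ for all $F$ in a non-empty open set.

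3) If $\dim (C\setminus I)\ge n-1$, then $C$ meets $\Gamma_A$ for all $A$ in a non-empty open set.

4) If $C$ is compact and misses some $\Sigma(F)$, then it misses some $\Gamma_A$.
\end{lemma}
\begin{proof}
Point 1) follows from Lemma \ref{lem:incidence} by counting dimensions.

For 2) and 3) it is enough to find one transverse intersection with a $C^2$ sub-manifold $M\subset C$ of dimension $n-1$. We use the following observation. If $V$ is Euclidean and $T\subset V\times V$ is a subspace of dimension $\dim V$, then $V$ has an orthogonal splitting $E'\oplus E$ such that
\begin{equation}\label{eq:split}
T\cap(E'\times E)=0.
\end{equation}
Indeed, let $T_1$ be the first projection of $T$ and $T_2:=\{b:(0,b)\in T\}$. Their dimensions add up to $\dim V$, so a generic $E$ of dimension $\dim T_1$ satisfies $E'\cap T_1=E\cap T_2=0$.

Suppose first that $\dim(C\setminus I)\ge n-1$. By symmetry we can take $M\subset Q^+$, and by the group action we can assume that $M$ contains a point $(u,u)$. Apply \eqref{eq:split} to $V=u^\perp$ and to the tangent space $T$ of $M$ at this point. Choose $F$ with $F_k=E$ and $F_{k+1}=E\oplus\R u$. Then $\Sigma_k(F)$ passes through $(u,u)$ with tangent space $E'\times E$, so it is transverse to $M$. Next let $A$ have eigenvalues $1,\ve,1/\ve$ on $\R u,E',E$ respectively. The tangent space of $\Gamma_A$ at $(u,u)$ is the graph of $A|_V$, which tends to $E'\times E$ as $\ve\to0$. So $\Gamma_A$ is transverse to $M$ there for small $\ve$.

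It remains to prove 2) when $M\subset I$. Choose $(u,\xi)\in M$ such that $\alpha$ is not zero on the tangent space $T$ of $M$. Let $V:=\{u,\xi\}^\perp$. Each $(a,b)\in T$ satisfies $\la a,\xi\ra+\la u,b\ra=0$. Hence $T_0:=T\cap\ker\alpha$ lies in $V\times V$, and it has dimension $n-2=\dim V$. Apply \eqref{eq:split} to $T_0$, and choose $F$ with $F_k=E$ and $F_{k+1}=E\oplus\R\xi$. If $(a,b)\in T$ is tangent to $\Sigma_k(F)$, then $a\perp E$ and $b\in E$. It follows that $\la a,\xi\ra=0$, so $(a,b)\in T_0\cap(E'\times E)=0$.

For 4), take $A_\ve=\mathrm{diag}(\ve,\ve^2,\ldots,\ve^n)$ in the basis $(e_i)$. Let $(u,\xi)$ be a limit of points of $\Gamma_{A_\ve}$ as $\ve\to0$, and let $u_{k+1}$ be the first non-zero coordinate of $u$. Along the sequence, the coordinates of $\xi$ of index greater than $k+1$ are $O(\ve)$. Thus $(u,\xi)\in\Sigma_k(F)$. By compactness, $\Gamma_{A_\ve}$ misses $C$ for small $\ve$.
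\end{proof}

\section{Polar points and total polar curvature}\label{s:polar}

Let $X\subset\R^n$ be a closed definable $C^2$ sub-manifold of pure dimension $d$.

\begin{definition}
A flag $F$ is \emph{good} for $X$ if:

(i) $F_k^\perp$ is transverse to $X$ for $k\le d$, and $X^{d+1}\subset\{0\}$;

(ii) for $k<d$, the function $x_{k+1}|_{X^k}$ has only non-degenerate critical points, and its gradient is bounded away from zero outside a compact set.

For $0\le k\le d$, a \emph{$k$-polar point} of $(X,F)$ is a point $x\in X^k$ such that $N_xX\cap F_{k+1}\neq0$.
\end{definition}

Being good is a definable condition, and a generic flag is good. For (i) this is Sard's theorem. For (ii), fix $F_k$ and consider the Gauss map from the unit normal bundle of $X^k$ in $F_k^\perp$ to $\bS(F_k^\perp)$. Both manifolds have dimension $n-k-1$. The critical values and the limit values at infinity form definable sets of smaller dimension, and it suffices that $\pm e_{k+1}$ avoid them.

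For a good flag, the $k$-polar points are the critical points of $x_{k+1}|_{X^k}$ (all the points of $X^d$ if $k=d$). Their number $p_k(X,F)$ is finite. We put $p_k=0$ for the other flags. Then
$$
\cP(X)=\int_\bF p(X,F)\rd F,\qquad\text{where }\ p:=p_0+\cdots+p_d.
$$

We return to the family. Let $F$ be good for $W_c$, and let $R$ exceed the norms of all the polar points of $(W_c,F)$. By the implicit function theorem, for $y$ close to $c$ the $k$-polar points of $W_y$ in $\bB_R$ correspond bijectively to those of $W_c$, and they converge to them as $y\to c$. We call these points \emph{persistent}. The other polar points of $W_y$ are called \emph{escaping}. As $R$ is arbitrary, they go to infinity when $y\to c$.

Fix an arc $\gm$ at $c$. The set of pairs $(F,\tau)$ such that $F$ is not good for $W_{\gm(\tau)}$ has dimension at most $\dim\bF$. So a generic flag is good for $W_c$ and for $W_{\gm(\tau)}$ for all small $\tau$. By o-minimality the number of escaping $k$-polar points of $W_{\gm(\tau)}$ is constant for small $\tau$. We denote it by $q_k(F)$, and put $q:=q_0+\cdots+q_d$.

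\begin{proposition}\label{prop:delta}
The function $y\mapsto\cP(W_y)$ is lower semi-continuous, and
$$
\delta(c)=\sup_\gm\delta_\gm,\qquad\text{where }\ \delta_\gm:=\int_\bF q(F)\rd F
$$
and $\gm$ ranges over the arcs at $c$. In particular it is continuous at $c$ if and only if $\delta(c)=0$.
\end{proposition}
\begin{proof}
By (O1) and dominated convergence, $\cP(W_{\gm(\tau)})\to\cP(W_c)+\delta_\gm$. We conclude with Lemma \ref{lem:arcs}.
\end{proof}

\section{Conormal limits at infinity and the numerical criterion}\label{s:conormal}

\begin{definition}
Let $\cC_c\subset Q$ be the set of limits of sequences $(x_j/|x_j|,\xi_j)$, where $y_j\to c$, $x_j\in W_{y_j}$, $|x_j|\to\infty$ and $\xi_j\in\bS(N_{x_j}W_{y_j})$. For an arc $\gm$ at $c$, the subset $\cC_\gm$ is obtained by requiring $y_j=\gm(\tau_j)$ with $\tau_j\to0$.
\end{definition}

These sets are compact, definable and invariant under $\xi\mapsto-\xi$. A point $x\ne0$ is critical for $\rho_A|_{W_y}$ exactly when $(x/|x|,\xi)\in\Gamma_A$ for some unit normal $\xi$. Hence, for every $A$,
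\begin{equation}\label{eq:rho}
\cC_\gm\cap\Gamma_A=\emptyset\ \Longrightarrow\ W\text{ is $\rho_A$-regular along }\gm.
\end{equation}

\begin{lemma}\label{lem:slice}
For generic $F$, the set $\cC_\gm$ meets $\Sigma(F)$ if and only if $q(F)\ge1$. For generic $A$, the converse of \eqref{eq:rho} holds.
\end{lemma}
\begin{proof}
Let $Z\subset\Omega\times Q$ be as in Lemma \ref{lem:incidence}. Let $\widetilde Z$ be the set of tuples $(\omega,z,1/|x|,\tau)$, where $x\in W_{\gm(\tau)}\setminus0$, the point $z=(x/|x|,\xi)$ lies in $Z_\omega$, and $\xi$ is normal to $W_{\gm(\tau)}$ at $x$. Since $Z\to Q$ is open, every $z\in Z_\omega\cap\cC_\gm$ gives a point $(\omega,z,0,0)$ of $\clos(\widetilde Z)$. By (O2), if $\omega$ is generic then $(z,0,0)\in\clos(\widetilde Z_\omega)$. In other words, the sequence defining $z$ can be chosen inside $Z_\omega$.

For $Z_\omega=\Gamma_A$ this is the second assertion. For $Z_\omega=\Sigma_k(F)$ we get points of $W_{\gm(\tau_j)}^k$ going to infinity, each with a unit normal in $F_{k+1}$. As $F$ is good for these fibres, $k\le d$ and $q_k(F)\ge1$. Conversely, escaping $k$-polar points yield a point of $\cC_\gm\cap\Sigma_k(F)$ by compactness.
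\end{proof}

\begin{theorem}\label{thm:criterion}
We have $\delta(c)=0$ if and only if $\dim\cC_\gm\le n-2$ for every arc $\gm$ at $c$. The set $D(\vp):=\{\delta>0\}$ is definable.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:slice}, $\delta_\gm=0$ if and only if $\cC_\gm$ misses a generic $\Sigma(F)$. By points 1) and 2) of Lemma \ref{lem:lin}, this means that $\dim\cC_\gm\le n-2$. Proposition \ref{prop:delta} gives the first assertion.

We now check that $\delta(c)>0$ is equivalent to the following first order statement: there is a ball $\Omega\subset\bF$ such that, for each $\ve>0$, some fibre $W_y$ with $|y-c|<\ve$ has a polar point of norm greater than $1/\ve$ for every $F\in\Omega$.

If $\delta_\gm>0$, choose definably an escaping point $x(F,\tau)$ for $F$ in an open set. By (O2), applied to the graph of $\min(1,1/|x|)$, it goes to infinity uniformly on a smaller ball. Conversely, the statement provides a sequence $y_j\to c$. Counting the persistent points, we get $\liminf_jp(W_{y_j},F)\ge p(W_c,F)+\mathbf 1_\Omega(F)$ for almost every $F$. Fatou's lemma gives $\delta(c)>0$.
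\end{proof}

Although $\cP$ depends on the origin and on the Euclidean structure, the criterion shows that $D(\vp)$ does not. It also shows that the condition $\delta(c)=0$ passes to the connected components of $\vp^{-1}(V)$, for any definable open neighbourhood $V$ of $c$.

\section{Malgrange-Rabier condition, sphericalness and $\rho$-regularity}\label{s:reg}

Both proofs of this section rest on the following consequence of the contact property of $\alpha$.

\smallskip\noindent
$(*)$ \emph{A definable subset of $I$ of dimension at least $n-1$ contains a definable $C^1$ curve $z(t)$ along which $\alpha(z'(t))$ never vanishes.}

\smallskip
The family is \emph{spherical at $c$} if $\cC_c\subset I$. The Rabier number $\nu=\nu(D_{(x,y)}\vp)$ is the radius of the largest ball about $0$ contained in the image of the unit ball of $T_{(x,y)}W$. Given $(\dot x,\dot y)\in T_{(x,y)}W$, there is thus a tangent vector $(v,\dot y)$ with $|v|\le|\dot y|/\nu$. Since $\dot x-v$ is tangent to $W_y$, we obtain
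\begin{equation}\label{eq:speed}
|\la\xi,\dot x\ra|\le|\xi|\,|\dot y|/\nu\qquad\text{for all }\ \xi\in N_xW_y.
\end{equation}

\begin{proposition}\label{prop:MR}
If (MR) holds at $c$, then $\cC_c\subset I$ and $\dim\cC_c\le n-2$. Hence $D(\vp)\subset K_\infty(\vp)$.
\end{proposition}

The inclusion $\cC_c\subset I$ is already in \cite{DG2}.

\begin{proof}
Let $0<L<m(c)$ and let $z(t)$ be a definable $C^1$ curve in $\cC_c$, possibly constant. By monotonicity and definable choice, after shrinking the interval of $t$, there are definable maps $x,y,\xi$ of $(t,r)$, for large $r$, with the following properties: $x=ru\in W_y$ with $|u|=1$, the vector $\xi$ is a unit normal to $W_y$ at $x$, and $(u,\xi,y)\to(z(t),c)$ as $r\to+\infty$.

For fixed $t$ and large $r$, \eqref{eq:speed} gives $|\la\xi,\partial_rx\ra|\le r|\partial_ry|/L$. By (O5) we deduce $\la\xi,u\ra\to0$. Thus $\cC_c\subset I$.

Differentiating in $t$ instead, we get $|\la\xi,\partial_tu\ra|\le|\partial_ty|/L$. By (O3), for generic $t$ the left side tends to $|\alpha(z'(t))|$ and the right side tends to $0$. We conclude with $(*)$.
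\end{proof}

\begin{theorem}\label{thm:rho}
Assume that the structure is polynomially bounded. Then $\delta(c)=0$ if and only if, along each arc at $c$, the family is $\rho_A$-regular for a dense set of $A\in\bA$. In particular $\delta(c)=0$ if the family is spherical at $c$.
\end{theorem}
\begin{proof}
We first show that $\dim(\cC_\gm\cap I)\le n-2$ for every arc. Let $z(t)$ be a definable $C^1$ curve in $\cC_\gm\cap I$. Choose definably $x(t,\tau)=ru\in W_{\gm(\tau)}$, with $|u|=1$, and a unit normal $\xi(t,\tau)$, so that $r\to+\infty$ and $(u,\xi)\to z(t)$ as $\tau\to0$. The vector $\partial_tx$ is tangent to $W_{\gm(\tau)}$, whence
$$
\la\xi,\partial_tu\ra=-\la\xi,u\ra\,\partial_tr/r .
$$
By (O4), on a sub-interval $r(t,\tau)/r(t_0,\tau)$ tends to a finite positive limit $a(t)$. By (O3), $\partial_tr/r\to a'(t)/a(t)$ for generic $t$ in it. Since $\la\xi,u\ra\to0$, we find $\alpha(z'(t))=0$ for generic such $t$, and $(*)$ gives the bound.

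If $\delta(c)=0$, then Theorem \ref{thm:criterion}, Lemma \ref{lem:lin}.1) and \eqref{eq:rho} give $\rho_A$-regularity along any given arc for generic $A$. If $\delta(c)>0$, some $\cC_\gm$ has dimension at least $n-1$, and then so has $\cC_\gm\setminus I$. By Lemma \ref{lem:lin}.3) and Lemma \ref{lem:slice}, $\rho_A$-regularity along $\gm$ fails on a non-empty open subset of $\bA$. The last assertion follows from \eqref{eq:rho}, since $\Gamma_A\cap I=\emptyset$.
\end{proof}

\section{Bifurcation values and a gap theorem}\label{s:bif}

It is classical that $\rho$-regularity on a whole neighbourhood gives triviality. Here $\rho$ depends on the arc, so a gluing argument is needed. It is in the spirit of Meigniez's exhaustions by vertical domains \cite{Mei}.

\begin{proposition}\label{prop:trivial}
Suppose that for each arc $\gm$ at $c$ there is $A\in\bA$ such that $W$ is $\rho_A$-regular along $\gm$. Then $c$ is typical.
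\end{proposition}
\begin{proof}
Fix $R>0$ such that $|x|^2$ has no critical point on $W_c\cap\{|x|\ge R\}$. Let $\cG$ be the set of $y\in U$ for which there exist $A,T,R'$ satisfying:

(i) $\bB_R\subset\{\rho_A<T\}\subset\bB_{R'}$;

(ii) $\rho_A|_{W_y}$ has no critical point in $\{\rho_A\ge T\}$;

(iii) the restriction of $|x|^2$ to $W_y$ has no critical point in $\{R\le|x|\le R'\}$.

\noindent
Along any arc at $c$, the hypothesis provides $A,T,R'$ satisfying (i) and (ii) for small $\tau$, and (iii) then holds for small $\tau$ by compactness. Since $\cG$ is definable, curve selection shows that it contains a closed cube $B$ centred at $c$.

Let $O:=W\cap\{|x|<R\}$. Call \emph{compression} a compactly supported $C^1$ isotopy $(g^t)_{t\in[0,1]}$ of $W$ which starts at the identity, preserves each fibre, and satisfies $g^t(O)\subset O$. A composition of compressions is a compression. So is the \emph{cut-off} $w\mapsto g^{t\theta(\vp(w))}(w)$ of a compression by a smooth function $\theta:U\to[0,1]$.

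For $K\subset W$ compact, we say that $g$ \emph{compresses $K$ over $Z\subset U$} if $g^1(K\cap\vp^{-1}(Z))\subset O$. It then does so over an open neighbourhood of $Z$, because $K\setminus(g^1)^{-1}(O)$ is compact.

\begin{claim}
Every compact set $K\subset W$ can be compressed over every compact polyhedron $Z\subset B$.
\end{claim}

Suppose first that $Z=\{y\}$. Take $A,T,R'$ as above, and $T'>T$ bounding $\rho_A$ on $K$. Let $\nabla$ be the gradient along the fibres. Choose a compactly supported $C^1$ function $\theta_1\ge0$ on $W$, vanishing on $O$ and positive on $\vp^{-1}(y)\cap\{T\le\rho_A\le T'\}$. After a long enough time, the flow of $-\theta_1\nabla\rho_A$ sends $K\cap\vp^{-1}(y)$ into $\{\rho_A<T\}$. Choose likewise $\theta_2\ge0$ with compact support, positive on $\vp^{-1}(y)\cap\{R\le|x|\le R'\}$. The flow of $-\theta_2\nabla|x|^2$ sends the result into $O$. After rescaling time, both flows are compressions.

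In general we argue by induction on $l=\dim Z$, the empty set being a trivial case. By the case of a point, we can triangulate $Z$ so finely that $K$ is compressed over each closed $l$-simplex $\sigma$ by some $g_\sigma$. Let $K'$ be the union of $K$ and of the supports of the $g_\sigma$. By induction some $h$ compresses $K'$ over an open neighbourhood $V$ of the $(l-1)$-skeleton.

The compact sets $\sigma\setminus V$ are pairwise disjoint. Cut off each $g_\sigma$ by a function equal to $1$ on $\sigma\setminus V$, these functions having disjoint supports, and let $g$ be the composition of the results. Then $g^1(K)\subset K'$, and $g$ compresses $K$ over $Z\setminus V$. As $h^1(O)\subset O$, the composition $h\circ g$ compresses $K$ over $Z$. The claim is proved.

\smallskip
Let $K\subset\vp^{-1}(B)$ be compact and let $g$ compress it over $B$. The function $\psi:=|x|^2\circ g^1$ is proper on $\vp^{-1}(B)$ and less than $R^2$ on $K$. By (iii), $R^2$ is a regular value of its restriction to each fibre over $B$. A close $C^1$ approximation of $\psi$ by a $C^2$ function keeps these properties.

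Iterating, we exhaust $\vp^{-1}(B)$ by compact sets $\{\psi_j\le R^2\}$, each contained in $\{\psi_{j+1}<R^2\}$. Over the interior of $B$, the $C^2$ hypersurfaces $\{\psi_j=R^2\}$ are disjoint and locally finite, and $\vp$ is a submersion on each of them. With a partition of unity we lift the coordinate vector fields to $C^1$ vector fields tangent to all these hypersurfaces. Their trajectories cannot leave the sets $\{\psi_j\le R^2\}$, so they exist as long as their projections stay in the interior of $B$. Composing the $s$ flows trivializes $\vp$ there.
\end{proof}

\begin{theorem}\label{thm:gap}
If $\delta(c)<1$, then $c$ is typical.
\end{theorem}
\begin{proof}
Let $\gm$ be an arc at $c$. The function $q$ takes non-negative integer values and has mean $\delta_\gm<1$, so it vanishes on a set of positive measure. By Lemma \ref{lem:slice}, $\cC_\gm$ misses some $\Sigma(F)$. By Lemma \ref{lem:lin}.4), it misses some $\Gamma_A$. We conclude with \eqref{eq:rho} and Proposition \ref{prop:trivial}.
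\end{proof}

\section{Jumps of the Lipschitz-Killing curvature densities at infinity}\label{s:LK}

We refer to \cite{BK,DG2} for the measures $\Lbd_k(Z,-)$. If $s_l$ is the volume of $\bS^l$, the densities of \cite{DG2} are
$$
\kappa_i^\infty(W_y)=s_{n-d+i-1}b_{d-i}\,\Lbd_{d-i}^\infty(W_y),\qquad
\sigma_i^\infty(W_y)=s_ib_{n-1-i}\,\Lbd_{n-1-i}^\infty(\cW_y).
$$
All we need about them is Dutertre's Gauss-Bonnet theorem. For a closed definable set $Z\subset\R^n$, put
$$
\ell_k(Z):=\frac12\int_\bF\chi(\lk(Z^k))\rd F\quad(0\le k<n),\qquad \ell_k(Z):=0\quad(k\ge n).
$$

\begin{theorem}[\cite{Du1,Du2}, as stated in \cite{DG2}]\label{thm:GB}
We have $\Lbd_0^\infty(Z)=\chi(Z)-\ell_0(Z)-\ell_1(Z)$, and $\Lbd_k^\infty(Z)=\ell_{k-1}(Z)-\ell_{k+1}(Z)$ for $1\le k\le n$.
\end{theorem}

Let $X=W_y$, and let $Y=\cW_y$ in the hypersurface case. Let $F$ be good for $X$. A compact topological $m$-manifold $M$ satisfies $\chi(\partial M)=(1-(-1)^m)\chi(M)$. Applying this to $X^k\cap\bB_r$ and $Y^k\cap\bB_r$ for large $r$, we get for $k\le d$
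\begin{equation}\label{eq:links}
\begin{aligned}
\chi(\lk(X^k))&=(1-(-1)^{d-k})\,\chi(X^k),\\
\chi(\lk(Y^k))&=\chi(Y^k)+(-1)^{n-k}\big(\chi(X^k)-\chi(Y^k)\big).
\end{aligned}
\end{equation}

For $k<d$, a $k$-polar point has $x_{k+1}\ne0$, because $F_{k+1}^\perp$ is transverse to $X$. Its \emph{sign} is $(-1)^\lambda$, where $\lambda$ is the Morse index of $|x_{k+1}|$ on $X^k$. The $d$-polar points have sign $+1$. In the hypersurface case, a $k$-polar point other than the origin is \emph{inward} if the gradient of $|x_{k+1}|$ points into $Y$, and \emph{outward} otherwise. The next lemma is a Morse count of the kind used in \cite{Du1,Du2}.

\begin{lemma}\label{lem:morse}
For $k<d$, the difference $\chi(X^k)-\chi(X^{k+1})$ is the sum of the signs of the $k$-polar points, and $\chi(Y^k)-\chi(Y^{k+1})$ is the sum of the signs of the inward ones.
\end{lemma}
\begin{proof}
Let $Z$ be $X$ or $Y$, and let $v:=x_{k+1}$. Take $T$ so large that all the $k$-polar points lie in $\{|v|<T\}$ and that $Z^k$ retracts by deformation onto $Z^k\cap\{|v|\le T\}$. This is possible by Hardt's theorem.

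Let $x\to\infty$ in $X^k\cap\{|v|\le T\}$. By (O5), the gradient of $|x|$ on $X^k$ is $x/|x|+o(1)$. Its scalar product with the gradient of $v|_{X^k}$ therefore tends to $0$, while the latter gradient stays away from $0$. So for large $r$, the map $(v,|x|)$ is a submersion on $X^k$ at the points of $\bS_r\cap\{|v|\le T\}$. The same is clear on $F_k^\perp$.

Consequently the sphere contributes no critical point in the Morse theory of $|v|$ on each of the two compact sets $Z^k\cap\bB_r\cap\{0\le\pm v\le T\}$. Up to homotopy, their union is obtained from $Z^{k+1}\cap\bB_r$ by attaching one cell of dimension $\lambda$ for each $k$-polar point of index $\lambda$. When $Z=Y$, only the inward points give a cell. For large $r$, intersecting with $\bB_r$ does not change the Euler characteristics.
\end{proof}

Fix an arc $\gm$ at $c$. For a function $h$ of $y$ we write
$$
\Delta h:=\lim_{\tau\to0}h(\gm(\tau))-h(c).
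$$
For generic $F$ and small $\tau$, let $a_k(F)$ be the sum of the signs of the escaping $k$-polar points of $W_{\gm(\tau)}$. In the hypersurface case we split it as $a_k=a_k^++a_k^-$, according to inward and outward points. These numbers do not depend on small $\tau$. We put them equal to $0$ for $k<0$ and for $k>d$.

\begin{proposition}\label{prop:jump}
We have $\Delta\Lbd_k^\infty(W_y)=0$ if $d-k$ is odd, and
$$
\Delta\Lbd_k^\infty(W_y)=\int_\bF(a_{k-1}+a_k)\rd F\qquad\text{if $d-k$ is even}.
$$
In the hypersurface case, for $0\le k\le n$,
$$
\Delta\Lbd_k^\infty(\cW_y)=\frac12\int_\bF\Big(a_{k-1}^++a_k^+-(-1)^{n-k}(a_{k-1}^-+a_k^-)\Big)\rd F.
$$
\end{proposition}
\begin{proof}
For $k<d$, persistent points keep their sign and their inward or outward type. So they cancel when we compare Lemma \ref{lem:morse} for $W_{\gm(\tau)}$ and for $W_c$.

For $k=d$, we clearly have $\Delta\chi(W_y^d)=a_d$. The set $\cW_y^d$ is a union of closed intervals in a line. If $R$ exceeds the norms of the points of $W_c^d$, the number of those intervals which meet $\bB_R$ is constant for $y$ near $c$. The other intervals correspond bijectively to the inward points outside $\bB_R$. Hence $\Delta\chi(\cW_y^d)=a_d^+$. Summing up, for generic $F$ and $k\le d$,
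\begin{equation}\label{eq:chi}
\Delta\chi(W_y^k)=\sum_{j\ge k}a_j,\qquad\Delta\chi(\cW_y^k)=\sum_{j\ge k}a_j^+.
\end{equation}
The links are empty for $k>d$. By \eqref{eq:links}, (O1) and dominated convergence, we get for all $k\ge0$
\begin{align*}
\Delta\ell_k(W_y)&=\frac{1-(-1)^{d-k}}2\int_\bF\sum_{j\ge k}a_j\rd F,\\
\Delta\ell_k(\cW_y)&=\frac12\int_\bF\sum_{j\ge k}\big(a_j^++(-1)^{n-k}a_j^-\big)\rd F.
\end{align*}
We substitute these in Theorem \ref{thm:GB}, using also \eqref{eq:chi} with $k=0$ for $\Lbd_0^\infty$. The terms with $j>k$ cancel, and the stated formulas remain.
\end{proof}

\begin{theorem}\label{thm:main}
For every $c\in U$,
$$
\limsup_{y\to c}\sum_{k=0}^n\big|\Lbd_k^\infty(W_y)-\Lbd_k^\infty(W_c)\big|\le\delta(c).
$$
The same inequality holds for $\cW$ in the hypersurface case. In particular all the densities $\kappa_i^\infty(W_y)$ and $\sigma_i^\infty(W_y)$ are continuous at each value outside $D(\vp)$.
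\end{theorem}
\begin{proof}
We have $|a_j|\le q_j$ and $|a_j^+|+|a_j^-|\le q_j$. In Proposition \ref{prop:jump}, each $a_j$ occurs for exactly one $k$, and each $a_j^\pm$ occurs for two values of $k$, with weight $\pm\frac12$. So in both cases $\sum_k|\Delta\Lbd_k^\infty|\le\delta_\gm\le\delta(c)$ along every arc.

By Theorem \ref{thm:GB}, (O1) and Lemma \ref{lem:arcs}.1), the sum in the statement is an approximable function of $y$. Lemma \ref{lem:arcs}.2) ends the proof.
\end{proof}

\section{Lipschitz continuity at Malgrange-Rabier regular values}\label{s:lip}

\begin{theorem}\label{thm:lip}
There is a constant $C$, depending only on the family, with the following property. If $0<L<m(c)$, the functions $\Lbd_k^\infty(W_y)$, and $\Lbd_k^\infty(\cW_y)$ in the hypersurface case, are $(C/L)$-Lipschitz on a neighbourhood of $c$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:MR} we have $\delta(c)=0$. So $\chi(W_y)$ and $\chi(\cW_y)$ are constant near $c$, by \eqref{eq:chi} and curve selection. By Theorem \ref{thm:GB} it remains to treat $\ell_k$.

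Write $u=x/|x|$, and let $v^T$ be the projection of a vector $v$ on $T_xW_y$. Since $\cC_c\subset I$, there are a ball $B$ about $c$ and $r_0>0$ such that $|x|\nu\ge L$ and $|u^T|\ge\frac12$ whenever $y\in B$ and $|x|\ge r_0$.

Fix $r\ge r_0$ and a segment $y(t)$, $0\le t\le\lambda$, of unit speed in $B$. Let $\cE_t\subset\bG(n-k,n)$ be the set of planes which are not transverse to the manifold $M_t:=W_{y(t)}\cap\bS_r$, and let $\cE:=\bigcup_t\cE_t$. These sets are empty if $k=0$. In general the $\cE_t$ are nowhere dense members of one definable family. By the Cauchy-Crofton formula, their Hausdorff measures of codimension one are bounded by a constant $C_1$ depending only on $W$.

For $P\in\cE$, choose definably a time $t(P)$, a point $x(P)\in M_{t(P)}\cap P$, and a unit vector $\eta\in P^\perp$ normal to $M_{t(P)}$ at $x(P)$. These maps are $C^1$ on an open set of full measure in $\cE$. Write $\eta=\xi+\mu u$ with $\xi\in N_xW_{y(t)}$. Since $\eta^T=\mu u^T$, we have $|\mu|\le2$ and $|\xi|\le3$.

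Move $P$ at unit speed by rotating $u$ towards $\eta$. As $x(P)$ stays in $P\cap\bS_r$, its derivative satisfies $\la\eta,\dot x\ra=r$ and $\la u,\dot x\ra=0$. By \eqref{eq:speed},
$$
r=\la\xi,\dot x\ra\le3r\,|\dot t|/L.
$$
Thus $|\nabla t|\ge L/3$. The level sets of $t$ lie in the sets $\cE_t$, so the co-area formula bounds the volume of $\cE$ by $3C_1\lambda/L$.

For $P\notin\cE$, Ehresmann's theorem shows that the Euler characteristics of $W_{y(t)}\cap\bS_r\cap P$ and of $\cW_{y(t)}\cap\bS_r\cap P$ do not depend on $t$. They are uniformly bounded by (O1). So their means over $P$ at the two ends of the segment differ by at most $C_2\lambda/L$, where $C_2$ depends only on the family. Letting $r\to+\infty$ gives the estimate for $\ell_k$.
\end{proof}

\section{Examples and optimality}\label{s:ex}

In this section $s=1$, $c=0$, and the coordinates are the standard ones. In $\R^3$ we write $\varrho^2=x_1^2+x_2^2$.

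\begin{example}[Theorem I is sharp]\label{ex:sharp}
Let $W=\{yx_{d+1}=1,\ x_{d+2}=\cdots=x_n=0\}$. The fibre $W_0$ is empty. The other fibres are affine $d$-planes, for which $\cP=\Lbd_d^\infty=1$. So $\delta(0)=1$, equality holds in Theorem \ref{thm:main}, and $0$ is a bifurcation value. For $d=n-1$, equality also holds for $\cW=\{yx_n\ge1\}$, since a half-space has $\Lbd_{n-1}^\infty=\Lbd_n^\infty=\frac12$.
\end{example}

\begin{example}[A polynomial with $D\neq K_\infty$]\label{ex:poly}
Consider the levels of
$$
f=x_2(z^2+3z+3)+x_2^3(1+x_3^2),\qquad\text{where }\ z=x_1x_2.
$$
We have $|f|\ge\frac34|x_2|$, and
$$
\partial_1f=x_2^2(2z+3),\quad\partial_2f=3(z+1)^2+3x_2^2(1+x_3^2)>0,\quad\partial_3f=2x_2^3x_3.
$$
Using $|2z+3|\le2|z+1|+1$, we find
$$
\frac{|\partial_1f|}{\partial_2f}\le\frac{|x_2|}3+\frac1{3(1+x_3^2)},\qquad\frac{|\partial_3f|}{\partial_2f}\le\frac{|x_2|}3.
$$
Let $x\to\infty$ with $f(x)\to0$, so that $x_2\to0$. If $x_3$ stays bounded, any limit $(u,\xi)$ has $u=(\pm1,0,0)$ and $\xi_3=0$. If $|x_3|\to\infty$, it has $u_2=0$ and $\xi=(0,\pm1,0)$. Hence $\cC_0$ lies in a union of four circles, and $\delta(0)=0$ by Theorem \ref{thm:criterion}.

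However, at $x=(-1/t,t,0)$ we have $f=t+t^3$ and $\nabla f=t^2(1,3,0)$. Letting $t\to0$ shows that $f$ is not spherical at $0$. Therefore $0\in K_\infty(f)$.
\end{example}

\begin{example}[An open set of norms is not enough]\label{ex:parab}
The family $x_3=y\varrho^2$ is trivial. With $t=|y|\varrho$, its unit normals satisfy
$$
|\la x/|x|,\xi\ra|=t\,(1+t^2)^{-1/2}(1+4t^2)^{-1/2}\le\tfrac13 .
$$
So it is $\rho_A$-regular for all $A$ near the identity. Yet $\Lbd_2^\infty(W_y)$ equals $1$ for $y=0$ and $0$ otherwise.
\end{example}

\begin{example}[Polynomial boundedness is necessary in Theorem \ref{thm:rho}]\label{ex:exp}
A structure which is not polynomially bounded defines the exponential \cite{Mi2}, hence the family $x_3=h:=(1+\varrho^2)^{\frac12-y^2}$. This family is spherical at $0$, because
$$
|\la x/|x|,\xi\ra|\le\frac{|h-\varrho\,\partial_\varrho h|}{h}\le2y^2+\frac1{1+\varrho^2}.
$$
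But $\Lbd_2^\infty(W_y)$ equals $1/\sqrt2$ for $y=0$ and $1$ otherwise. The analogous local phenomenon was found by Trotman and Valette \cite{TV}.
\end{example}

\begin{example}[There is no continuity criterion for (MR)]\label{ex:MR}
Consider the families of plane curves
$$
W=\{x_2^3+x_2=yx_1^3\},\qquad W'=\{x_2^3+x_2=y^3x_1^3\}.
$$
Along $W_0$ the Rabier number is $(1+x_1^6)^{-1/2}$, so (MR) fails for $W$ at $0$. The family $W'$ has the form $x_2=g(yx_1)$ with $g'$ bounded, so it satisfies (MR). Since $W_y'=W_{y^3}$, a function of the fibres is continuous at $0$ for one family exactly when it is so for the other.
\end{example}

\begin{example}[The densities alone give no criterion]
Let $W_y\subset\R^2$ be the unit circle centred at $(1/y,0)$, with $W_0=\emptyset$. All the $\Lbd_k^\infty(W_y)$ vanish, although $0$ is a bifurcation value. Thus the signed counts of Proposition \ref{prop:jump} can cancel, and continuity of these densities does not imply $\delta(0)=0$.
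\end{example}

\begin{example}[Lipschitz continuity is optimal]\label{ex:lip}
The family $x_3=\sqrt{1+\varrho^2}+\sqrt{1+y^2\varrho^2}$ satisfies $|\partial_yx_3|\le\varrho$, so (MR) holds at every value. Its density $\Lbd_2^\infty(W_y)=\big(1+(1+|y|)^2\big)^{-1/2}$ is not differentiable at $0$.
\end{example}

\end{document}
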